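\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bS}{\mathbb S}
\newcommand{\bW}{\mathbb W}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
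\newcommand{\cO}{\mathcal O}
\newcommand{\HU}{H^{\mathrm U}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

\title[Higher unipotent homology of schemes]{Artin--Mazur formal groups and the higher unipotent homology of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondal, Moulinos and Yang found the Artin--Mazur formal groups of a smooth proper scheme in the bottom row of the coniveau spectral sequence for unipotent homology, and asked for a classical description of the other rows. We compute every row of the second page in terms of Witt vector cohomology and the Steenrod algebra, and we extend the result to all quasi-compact quasi-separated schemes. As applications, we find the exact range in which unipotent homology is dual to the Artin--Mazur formal groups, and we show that the spectral sequence need not degenerate. Finally, we prove that unipotent homology is bounded precisely when Frobenius is bijective on the cohomology of the structure sheaf.
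\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation \texorpdfstring{\&}{and} context}
Let $X$ be a scheme over a field $k$ of characteristic $p>0$. Artin and Mazur \cite{AM} studied the functors
\[
\Phi^i_X(R)=\ker\bigl(H^i_{\text{\'et}}(X_R,\Gm)\to H^i_{\text{\'et}}(X,\Gm)\bigr)
\]
on Artinian local $k$-algebras with residue field $k$. For $X$ smooth and proper, the fppf sheafification $(\Phi^i_X)^{\fl}$ is a formal group. This is due to Raynaud \cite{Ra}, and Bragg--Olsson \cite{BO} give another proof.

The unipotent homology $\HU_*(X)$, studied by To\"en \cite{T2} and by Mondal--Moulinos--Yang \cite{MMY}, is the complex of sheaves that corepresents flat cohomology of $X$ with unipotent coefficients. Its homotopy sheaves $\HU_n(X)$ are unipotent group schemes. Filtering by codimension of support gives the coniveau spectral sequence
\[
E_1^{i,j}=\prod_{x\in X^{(i)}}\HU_{i+j,x}(X_x)\Longrightarrow \HU_{i+j}(X).
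\]
The first main theorem of \cite{MMY}, which removes the vanishing hypotheses from a theorem of Mondal--Reinecke \cite{MR}, identifies one row of its second page.

\begin{theorem}[{\cite[\S4]{MMY}}]\label{mmy}
If $k$ is perfect and $X$ is smooth and proper, then $E_2^{i,0}$ is Cartier dual to $(\Phi^i_X)^{\fl}$.
\end{theorem}

In \cite[\S1.2]{MMY} the authors ask whether the groups $E_2^{i,j}$ with $j>0$ have a classical description. These groups measure how far $\HU_n(X)$ is from the dual of $(\Phi^n_X)^{\fl}$. They appear because group schemes have more higher extensions as sheaves than as group schemes, a phenomenon found by Breen (see \cite{Br} and the introduction of \cite{T2}). We compute all of them, for arbitrary $p$, and we also remove the hypotheses of Theorem~\ref{mmy}.

\subsection{Main theorems}
The answer involves a sequence of modules $N_j$ which depend only on $p$.

\begin{definition}[The modules $N_j$]\label{defN}
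Let $\cA$ be the mod $p$ Steenrod algebra. The \emph{letters} are the elements $P^i,\beta P^i$ ($i\ge0$) if $p$ is odd, and $\Sq^i$ ($i\geq 0$) if $p=2$. In the latter case we put $\beta=\Sq^1$ and $P^1=\Sq^2$. Let $Q\subset\cA$ be the span of the letters; it contains $1$ and $\beta$. Define $\kappa\colon Q\to Q$ by $\kappa(\beta P^i)=P^i$ and $\kappa(P^i)=0$ if $p$ is odd, and by $\kappa(\Sq^i)=\Sq^{i-1}$ if $p=2$.

Let $N_{s,j}\subset Q^{\otimes s}\otimes\cA/\cA\beta$ consist of the tensors of degree $s+j$ killed by each face map of the bar construction, that is, by the augmentation on the first factor and by each multiplication of two adjacent factors. There is no condition when $s=0$. We put $N_j=\bigoplus_{s\ge0}N_{s,j}$ and call $s$ the \emph{weight}. Two commuting operators lower the weight by one. The operator $v$ takes the coefficient of the letter $\beta$ in the first factor, and
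\begin{equation}\label{defu}
u(a_1|\cdots|a_s|h)=(-1)^{j+|h|}\,a_1|\cdots|a_{s-1}|\kappa(a_s)h .
\end{equation}
\end{definition}

Let $W[F]$ be the kernel of Frobenius on the Witt vectors $W$, and let $u$ act on Witt vectors by the Verschiebung. We obtain an ind-finite group scheme
\[
\cG_j=N_j\otimes_{\Fp[u]}W[F].
\]
We let $t\in k$ act on it by $n\otimes w\mapsto n\otimes[t^{1/p^{s+1}}]w$ for $n$ of weight $s$, when $k$ is perfect. Its cohomology groups are then Dieudonn\'e modules, with $F=0$ and $V=v\otimes1$. We write $\D(G)$ for the Dieudonn\'e module of a unipotent group $G$.

\begin{maintheorem}[see \S\ref{proofA}]\label{A}
Let $X$ be a quasi-compact quasi-separated scheme over a field $k$ of characteristic $p$. There is a spectral sequence $E_2^{i,j}\Rightarrow\HU_{i+j}(X)$, with $j\geq0$ and finitely many nonzero columns, which is natural in $X$ and commutes with extension of $k$. For $X$ smooth, it is the coniveau spectral sequence from the second page on.
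\begin{enumerate}
\item The sheaf $(\Phi^i_X)^{\fl}$ is the Cartier dual of $E_2^{i,0}$.
\item For $j\ge1$ the group $E_2^{i,j}$ is killed by Frobenius. If $k$ is perfect, there is a natural isomorphism
\[
\D(E_2^{i,j})\simeq H^{i+1}_{\fl}(X,\cG_j).
\]
If moreover $X$ is reduced, this is the Zariski cohomology group
\[
H^i\bigl(X,\;N_j\otimes_{\Fp[u]}W\cO_X/FW\cO_X\bigr).
\]
\end{enumerate}
\end{maintheorem}

For smooth $X$ over a perfect field, Serre's map $F^{m-1}d$ identifies $W_m\cO_X/F$ with the sheaf $B_m\Omega^1_X$ of higher exact forms \cite[I.3.11]{Il}. The last sheaf in Theorem~\ref{A} is thus a union of finite sums of sheaves $B_m\Omega^1_X$, with one summand for each Jordan block of $u$ on the part of $N_j$ of weight at most $s$. This answers the question of \cite{MMY}. The first rows are as follows.

\begin{corollary}\label{rows}
Let $X$ be smooth and proper over a perfect field. Then $E_2^{i,j}=0$ for $0<j<2p-2$, and
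\[
E_2^{i,2p-2}\simeq W[F]^{h_i},\qquad h_i=\dim_kH^i(X,B_1\Omega^1_X).
\]
If $p$ is odd, then $\D(E_2^{i,2p-1})\simeq H^i(X,B_\infty\Omega^1_X)$, with $V$ acting by the Cartier operator.
\end{corollary}

By Theorem~\ref{A}, the edge maps of the spectral sequence are homomorphisms
\[
e_n\colon\HU_n(X)\longrightarrow\bigl((\Phi^n_X)^{\fl}\bigr)^\vee .
\]
Our second theorem says when unipotent homology itself recovers the formal groups.

\begin{maintheorem}[see \S\ref{edge}]\label{B}
Let $X$ be a quasi-compact quasi-separated scheme over a perfect field of characteristic $p$.
\begin{enumerate}
\item The kernel and cokernel of $e_n$ are killed by a power of Frobenius.
\item If $X$ is reduced, then $e_n$ is an isomorphism for $n\le2p-3$ and an epimorphism for $n\le2p-1$. The kernel of $e_{2p-2}$ is $W[F]^h$, where $h=\dim H^1_{\fl}(X,\alpha_p)$.
\item Both bounds in (2) are optimal for smooth projective varieties over $\overline{\mathbb F}_p$. In particular, for every $p$ there is such a variety whose coniveau spectral sequence does not degenerate at $E_2$.
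\item The following are equivalent: \textup{(a)} Frobenius is bijective on $H^*(X,\cO)$; \textup{(b)} every $e_n$ is an isomorphism; \textup{(c)} $\HU_n(X)=0$ for $n\gg0$.
\end{enumerate}
\end{maintheorem}

We do not determine all the differentials. Over an imperfect field, our formula describes the rows $j\geq1$ after base change to the perfect closure.

The proofs rest on one unipotent $\Z$-module $\bW$, which has $\pi_0\bW=W$ and no higher cohomology. We compute its homotopy groups with an Adams resolution. The algebra behind this is Priddy's \cite{P1,P2}: the complex containing the $N_j$ is dual to the Lambda algebra complex of \cite{six} for the spectrum $H\Z$. We then build $\HU_*(X)$ out of products of copies of $\bW$, in the manner of Bondarko's weight filtrations \cite{Bo}. We note that, for $p=2$, the group $W[F]$ already occurs among the unipotent homotopy groups of Calabi--Yau varieties computed in \cite{MR}.

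\subsection{Outline}
Section~\ref{pure} constructs $\bW$, and Section~\ref{homotopy} computes its homotopy groups together with the action of $\End(W)$. Section~\ref{ss} proves Theorem~\ref{A} and Corollary~\ref{rows}. Section~\ref{edge} proves Theorem~\ref{B}.

\subsection{Notation \texorpdfstring{\&}{and} conventions}
\begin{enumerate}
\item We keep the conventions of \cite{MMY}. Unipotent groups are commutative and affine, possibly of infinite type. All unipotent spectra and unipotent $\Z$-modules are bounded below. Thus they are fpqc sheaves of spectra, or of $\Z$-module spectra, whose homotopy sheaves are unipotent groups and vanish in low degrees. We write $[E,E']$ for homotopy classes of maps.
\item For $k$ perfect, $\D(G)=\varinjlim_m\Hom(G,W_m)$, where $W(k)$ acts on $W_m$ through $\sigma^{1-m}$. This is an exact anti-equivalence onto the Dieudonn\'e modules on which $V$ is locally nilpotent \cite[V, \S1]{DG}. We have $\D(\Ga)=k_\sigma[F]$.
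\item We write $[t]$ for multiplication by the Teichm\"uller representative of $t$.
\item Cohomology with coefficients in $\cG_j$ is the colimit of the cohomology groups with coefficients in $N\otimes_{\Fp[u]}W[F]$, over the finite $\Fp[u]$-submodules $N\subset N_j$.
\end{enumerate}

\section{Pure unipotent spectra}\label{pure}

\subsection{Generalities}
For a unipotent $\Z$-module $E$ and a unipotent group $G$, put $H^n(E;G)=[E,G[n]]$ and $H^n(E)=H^n(E;\Ga)$. The latter is a left $k_\sigma[F]$-module. We write $H^n_{\bS}$ for the same groups formed in spectra. By adjunction,
\[
H^n(\Z\otimes E;G)=H^n_{\bS}(E;G),\qquad H^n(\HU_*(X);G)=H^n_{\fl}(X,G).
\]
Everything in the rest of this subsection holds both for spectra and for $\Z$-modules. We use the following basic facts; see \cite{T1} and \cite[\S\S2.1, 2.3, 2.4]{MMY}.
\begin{enumerate}
\item[(U1)] Every object is the limit of its Postnikov tower.
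\item[(U2)] The functors $\pi_j$ commute with cofiltered limits of connective objects, and the functors $H^n$ turn such limits into colimits.
\item[(U3)] If $H^n(E)=0$ for $n<m$, then $E$ is $m$-connective. In particular, $H^*$ detects equivalences.
\item[(U4)] The formation of $H^*(E)$ commutes with extension of $k$. So does that of $\HU_*(X)$ for $X$ quasi-compact and quasi-separated.
\end{enumerate}
The first half of (U2) reduces to $K(\varprojlim G_\alpha,n)\simeq\varprojlim K(G_\alpha,n)$, which holds because both sides are affine stacks with the same cohomology. Fact (U3) holds because a nonzero unipotent group has a nonzero map to $\Ga$. Fact (U4) follows from flat base change for affine stacks, the Breen--Deligne resolutions used in \emph{loc.\ cit.}, and (U3).

\begin{definition}
An object $E$ is \emph{pure} if $H^n(E)=0$ for $n\ne0$. When $k$ is perfect, a pure object is \emph{reduced} if $F$ is injective on $H^0(E)$.
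\end{definition}

The d\'evissage in the next lemma is the one applied to local cohomology in \cite[\S3.3]{MMY}.

\begin{lemma}\label{lift}
Suppose that $H^n(E)=0$ for $n>0$.
\begin{enumerate}
\item We have $H^n(E;W_m)=H^n(E;W)=0$ for $n>0$. For every unipotent group $G$, we have $H^n(E;G)=0$ for $n>1$.
\item If $E'$ is $j$-connective, then $R\Hom(E,E')$ is $(j-1)$-connective.
\item If $E'$ is connective, then $[E,E']\to H^0(E;\pi_0E')$ is surjective. If also $\pi_1E'=0$, then $[E,E'[n]]=H^n(E;\pi_0E')$ for $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim for $W_m$ follows by induction on $m$. The transition maps between the groups $H^0(E;W_m)$ are surjective, so the Milnor sequence gives the claim for $W$. A group killed by Verschiebung is the kernel of an epimorphism between products of copies of $\Ga$ \cite[IV, \S3, 6.7]{DG}. This gives the last claim of (1) for such groups, hence for the quotients $G/V^m$ of any $G$. The transition maps between the groups $H^1(E;G/V^m)$ are surjective, so the claim passes to $G=\varprojlim G/V^m$.

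Part (2) follows from (1) and (U1). For (3), apply (2) to $\tau_{\ge1}E'$.
\end{proof}

\subsection{A pure lift of the Witt vectors}

\begin{construction}\label{consW}
We work over $\Fp$ and point $\mathbb A^1$ at the origin. The unipotent spectrum $\Sigma^\infty\mathbb A^1$ is pure, and its cohomology $x\Fp[x]$ is the free $\Fp[F]$-module on the $x^n$ with $p\nmid n$. The Witt vectors $[x^n]$ define a map
\[
\pi_0\Sigma^\infty\mathbb A^1\longrightarrow\prod_{p\nmid n}W .
\]
The induced map of Dieudonn\'e modules is bijective on the kernels of $V$, and $V$ is surjective on its source. It is therefore an isomorphism.

By Lemma~\ref{lift}, the projector onto the factor $n=1$ lifts to an endomorphism $e$ of $\Sigma^\infty\mathbb A^1$. Let $\bW_{\bS}$ be the inverse limit of the tower whose transition maps all equal $e$, and put $\bW=\Z\otimes\bW_{\bS}$. We use the same symbols after base change to $k$. By (U2) and (U4), both objects are pure, and
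\[
\pi_0\bW_{\bS}=\pi_0\bW=W,\qquad H^0_{\bS}(\bW_{\bS})=H^0(\bW)=k_\sigma[F].
\]
By Lemma~\ref{lift} again, every endomorphism of $W$ lifts to $\bW_{\bS}$.
\end{construction}

\section{The homotopy groups of \texorpdfstring{$\bW$}{W}}\label{homotopy}

The goal of this section is the following computation.

\begin{theorem}\label{piW}
We have $\pi_1\bW=0$, and hence $[\bW,\bW]=\End(W)$. For $k$ perfect and $j\ge1$, there is an isomorphism
\[
\D(\pi_j\bW)\simeq k\otimes N_j,\qquad F=0,\quad V=\sigma^{-1}\otimes v .
\]
The endomorphisms $F$ and $V$ of $W$ induce $0$ and $1\otimes u$ on this module. The endomorphism $[t]$ induces multiplication by $t^{p^s}$ in weight $s$.
\end{theorem}

We work over $\Fp$ until \S\ref{split}.

\subsection{A linear resolution}
Call a pair of letters $(\beta^\epsilon P^i,\beta^{\epsilon'}P^{i'})$ \emph{admissible} if $i\ge pi'+\epsilon'$. For $p=2$, call $(\Sq^i,\Sq^{i'})$ admissible if $i\ge2i'$. A word in the letters is \emph{admissible} if all of its consecutive pairs are. It is \emph{anti-admissible} if none of them is and the letter $1$ does not occur. Put
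\[
\cB=H^*_{\bS}(\Ga)=\varprojlim_n\widetilde H^{*+n}(K(\Ga,n),\cO).
\]

\begin{theorem}[Priddy \cite{P2}; see also \cite{Br,May}]\label{priddy}
The Steenrod operations on cosimplicial commutative $\Fp$-algebras attach an element $\hat a\in\cB$ to each letter $a$. These elements satisfy the Cartan formula and the Adem relations, and they act in the usual way on the cohomology of spaces. The element $\hat1$ is the Frobenius $F$, and $\pm\hat\beta$ is the class of the extension $W_2$. The admissible words in the $\hat a$ form a basis of $\cB$.
\end{theorem}

The Adem relations here are homogeneous of length two. So $\hat a\mapsto aF$ defines a ring map from $\cB$ to the polynomial ring $\cA[F]$, and comparing admissible bases shows that it identifies
\[
\cB=\bigoplus_{s\ge0}Q^sF^s\subset\cA[F].
\]
We call $s$ the weight. We have $\cB/(F-1)=\cA$. The algebra $\cB/F$ has a Poincar\'e--Birkhoff--Witt basis of admissible words without the letter $1$, and is therefore Koszul \cite[\S5]{P1}. More precisely, $\Tor_s^{\cB/F}(\Fp,\Fp)$ is concentrated in weight $s$ and is a subspace of $(Q/\Fp)^{\otimes s}$, on which the coefficients of the anti-admissible words of length $s$ form a system of linear coordinates. Its dual is the Lambda algebra.

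\begin{construction}
Let $M$ be a nonnegatively graded $\cA$-module which is finite-dimensional in each degree. Let $C_s\subset Q^{\otimes s}\otimes M$ be the common kernel of the $s$ maps that multiply two adjacent factors. Let $C_{s,j}$ be its part of degree $s+j$, and put $C_{*,j}=\bigoplus_sC_{s,j}$.

For $s\ge1$, an element $c\in C_s$ can be written uniquely as a sum $\sum_aa\otimes\partial_ac$ over the letters, with $\partial_ac\in C_{s-1}$. We put $\delta=\partial_1$ and $v=\partial_\beta$, and we define $u$ by \eqref{defu}. All three are zero on $C_0$. Note that $\delta$ raises $j$ by one, while $u$ and $v$ preserve $j$.
\end{construction}

Let $q_j$ be the number of pairs $(w,h)$, where $w$ is an anti-admissible word without the letter $\beta$ and $h$ belongs to a fixed homogeneous basis of $M$, such that $|w|-\operatorname{length}(w)+|h|=j$. This number is finite.

\begin{lemma}\label{res}
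\begin{enumerate}
\item The modules $\cB\otimes C_s$, with the differential $\partial(1\otimes c)=\sum_a\hat a\otimes\partial_ac$, form a free resolution of the $\cB$-module $M\otimes\Fp[F]$.
\item We have $C_{*,j}=0$ for $j<0$. The operator $v$ is surjective on $C_{*,j}$, with kernel of dimension $q_j$.
\item The homology of $(C_\bullet,\delta)$ is $\Tor^{\cA}_\bullet(\Fp,M)$.
\item The operator $u$ maps $C_s$ to $C_{s-1}$ and commutes with $v$. Both $u$ and $v$ anticommute with $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the minimal bigraded free resolution of $M\otimes\Fp[F]$. Modulo $F$ it becomes the minimal resolution of $M$, placed in weight $0$ with the trivial action of $\cB/F$. By Koszulity its $s$-th term is generated in weight $s$. Its space of generators is thus the weight $s$ part of the kernel of the preceding map, which by induction is $C_s$. This proves (1).

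It also shows that $C_s$ projects isomorphically onto $\Tor^{\cB/F}_s(\Fp,\Fp)\otimes M$. So the coefficients of the $w|h$, with $w$ anti-admissible, are coordinates on $C_s$. The letter $\beta$ can be put in front of any anti-admissible word, and in such a word it can be preceded only by $\beta$. The coefficient of $w|h$ in $vc$ is that of $\beta|w|h$ in $c$. This gives (2).

Since $F-1$ is injective on all the modules in (1), reduction modulo $F-1$ gives a free resolution $\cA\otimes C_\bullet$ of $M$. This proves (3).

For (4), let $\langle x,y\rangle$ be the two-dimensional $\cA$-module with $|x|=0$ and $\beta x=y$. In $M\otimes\langle x,y\rangle$ the Cartan formula gives, for $a\in Q$,
\begin{equation}\label{cartan}
a(h\otimes x)=ah\otimes x+(-1)^{|h|}\kappa(a)h\otimes y,\qquad a(h\otimes y)=ah\otimes y.
\end{equation}
If $\sum a|b|h\in C_2$, then
\[
0=\sum ab(h\otimes x)=\sum a(bh\otimes x)+\sum(-1)^{|h|}a\kappa(b)h\otimes y,
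\]
and the first sum on the right is zero. Hence $uC_2\subset C_1$, and the case of general $s$ follows. The operator $u$ involves only the last two factors, while $v$ and $\delta$ involve only the first. This gives $uv=vu$ and, because of the sign $(-1)^j$, $u\delta=-\delta u$. Finally, $v\delta+\delta v=0$ is the degree one part of the condition that the product of the first two factors vanishes.
\end{proof}

Now take $M=\cA/\cA\beta$. Then $N_j$ is the kernel of $\delta$ on $C_{*,j}$, so it is stable under $u$ and $v$.

\begin{proposition}\label{N}
For $j\ge0$ we have $N_{j+1}=\delta C_{*,j}$. The operator $v$ is surjective on $N_j$, and the dimension $r_j$ of its kernel is determined by
\[
r_0=1,\qquad r_j+r_{j+1}=q_j.
\]
We have $N_j=0$ for $0<j<2p-2$. The module $N_{2p-2}$ is one-dimensional in each weight, with $u=0$. For $p$ odd, $N_{2p-1}$ is one-dimensional in each weight, with $u=v$.
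\end{proposition}

\begin{proof}
Since $\cA$ is free over the exterior algebra on $\beta$, the group $\Tor_s^{\cA}(\Fp,M)$ is concentrated in degree $s$. So $(C,\delta)$ is exact for $j\geq1$, and we have exact sequences
\[
0\to N_j\to C_{*,j}\xrightarrow{\delta}N_{j+1}\to0 \qquad(j\geq 0).
\]
Also $C_{*,0}$ is spanned by the tensors $\beta|\cdots|\beta|1$, so it equals $N_0$. The claims about $v$ now follow from Lemma~\ref{res}(2) and the snake lemma.

Counting gives $q_0=q_{2p-3}=1$ and $q_j=0$ for $0<j<2p-3$. For $p$ odd it gives $q_{2p-2}=2$. Hence $r_j=0$ for $0<j<2p-2$ and $r_{2p-2}=1$, and $r_{2p-1}=1$ for $p$ odd. When $r_j=1$, an operator of weight $-1$ commuting with $v$ is a multiple of $v$. The element $\beta|P^1-\beta P^1|1$ of $N_{1,2p-2}$ is killed by $u$ and sent to $P^1$ by $v$. The element $\beta|\beta P^1$ of $N_{1,2p-1}$ is sent to $\beta P^1$ by both. This gives the last two claims.
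\end{proof}

\begin{example}
Theorem~\ref{piW} and Proposition~\ref{N} give $\pi_j\bW\simeq W[F]^{r_j}$ for $j\geq1$. For $p=2$ the numbers $r_1,\dots,r_7$ are $0,1,2,4,7,14,26$.
\end{example}

\subsection{The Adams tower}
Let $Y$ be a connective spectrum of finite type. The case of interest is $Y=H\Z$, but spheres will be used to fix a sign. Put $M=H^*(Y;\Fp)$ and $T=Y\otimes\bW_{\bS}$. Operations of positive degree vanish on $H^*_{\bS}(\bW_{\bS})$. So the Cartan formula identifies $H^*_{\bS}(T)$ with the $\cB$-module $M\otimes\Fp[F]$ of Lemma~\ref{res}.

\begin{construction}\label{tower}
Put $K^s=\prod_j(\Ga\otimes C_{s,j}^\vee)[j]$. Then $H^*_{\bS}(K^s)=\cB\otimes C_s$, with $C_{s,j}$ placed in degree $j$. Homotopy classes of maps into $K^s$ correspond bijectively to $\cB$-linear maps on cohomology. We may therefore realize the resolution of Lemma~\ref{res} by fiber sequences
\[
T^{s+1}\to T^s\to K^s,\qquad T^0=T,
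\]
in which $H^*_{\bS}(K^s)\to H^*_{\bS}(T^s)$ is surjective and the composite $\theta\colon K^{s-1}\to T^s[1]\to K^s[1]$ induces $\partial$.

Each $T^s$ is connective by (U3). The transition maps are zero on cohomology, so $\varprojlim T^s=0$ by (U2) and (U3). Hence $\D(\pi_jT)$ is the union of the images $\Fil_s$ of the modules $\D\pi_j(T/T^{s+1})$. We obtain a convergent spectral sequence of Dieudonn\'e modules
\[
A^1_{s,j}=\D(\pi_jK^s)=\Fp[F]\otimes C_{s,j}\Longrightarrow\D(\pi_jT),\qquad d^r\colon A^r_{s,j}\to A^r_{s-r,j+1}.
\]
Only the degree zero component of $\theta$ acts on homotopy sheaves, so $d^1=\pm F\otimes\delta$.
\end{construction}

Choose a lift $\widetilde V\colon\bW_{\bS}\to\bW_{\bS}$ of the Verschiebung of $W$, and put $f=Y\otimes\widetilde V$.

\begin{lemma}\label{symbols}
The operators $V$ and $f^*$ on $\D(\pi_jT)$ map $\Fil_s$ to $\Fil_{s-1}$. After changing the identifications of the $A^1_{s,j}$ by signs, the resulting maps $A^\infty_{s,j}\to A^\infty_{s-1,j}$ are induced by $1\otimes v$ and $1\otimes u$ respectively.
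\end{lemma}

\begin{proof}
We first argue up to sign. The signs come from the suspension isomorphisms and from rotating triangles. They depend on $s$ and $j$, but not on $Y$.

Since $V$ kills $\D(\pi_jK^s)$, it lowers the filtration, and its effect on $A^\infty$ can be read off from $T^{s-1}/T^{s+1}$, the fiber of $\theta$. The group $\pi_j$ of this fiber is an extension of $Z=\ker(\pi_j\theta)\subset\pi_jK^{s-1}$ by a quotient of $\pi_jK^s$. The restriction of $\theta$ to $Z[j]$ has no component in $(\pi_iK^s)[i+1]$ for $i<j$. So the extension is obtained, by pullback and pushout, from the component of $\theta$ in $\Ext^1(\pi_jK^{s-1},\pi_jK^s)$. That component is $\hat\beta\otimes v^\vee$. The Verschiebung of $W_2$ induces the identity from the quotient $\Ga$ to the subgroup $\Ga$. Therefore $V$ is induced by $\pm v$.

The map $\widetilde V$ is zero on cohomology. The cohomology of its cofiber is thus free over $\Fp[F]$ on classes $x,y$ of degrees $0,1$. Mapping the cofiber sequence to $\Ga\to W_2\to\Ga$ shows that $\hat\beta x=\pm y$. The classes $h\otimes x$ extend $T\to K^0$ to the cofiber of $f$. This extension determines a lift $f_0\colon T^0\to T^1$ of $f$.

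The module $H^*_{\bS}(T^1)$ is generated by the elements $\sum\hat a\otimes h$ with $\sum a|h\in C_1$. The map $f_0^*$ sends such an element to the coefficient of $y$ in $\sum\hat a(h\otimes x)$. By the Cartan formula, as in \eqref{cartan}, this is $\pm\sum(-1)^{|h|}\kappa(a)h$. Apart from its sign $(-1)^j$, the operator $u$ commutes with every $\partial_a$. It therefore gives a chain map $\cB\otimes C_{\bullet+1}\to\cB\otimes C_\bullet$ lifting $f_0^*$. Realize this chain map by maps $K^s\to K^{s+1}$. Passing to fibers inductively gives compatible maps $f_s\colon T^s\to T^{s+1}$. Hence $f^*$ lowers the filtration and is induced by $\pm u$.

It remains to compare the two signs. Take $Y=S^j$. Then $C_{s,j}$ is spanned by $\beta|\cdots|\beta|\iota$, where $\iota$ generates $M$, and $u=v$ on it. Also $\pi_jT=W$, so $f^*=V$. No differential enters the column $j$, so $A^\infty_{s,j}\subset A^1_{s,j}$, and $v$ is injective on $A^1_{s,j}$ for $s\ge1$. Since $V$ is not nilpotent on $\D(W)$, it follows that every $A^\infty_{s,j}$ is nonzero. So the two signs agree for each $(s,j)$. We make both equal to $+1$ by rescaling, by induction on $s$.
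\end{proof}

\subsection{Splitting the filtration}\label{split}

\begin{proof}[Proof of Theorem~\ref{piW}]
Take $Y=H\Z$, so that $T=\bW$ and $M=\cA/\cA\beta$. For $j\ge1$, Proposition~\ref{N} shows that the cycles of $d^1$ are $\Fp[F]\otimes N_j$ and that its boundaries are $F\Fp[F]\otimes N_j$. Hence
\[
A^2_{s,j}=N_{s,j}\qquad(j\ge1).
\]
Since $N_1=0$, we get $\pi_1\bW=0$. Lemma~\ref{lift} then gives $[\bW,\bW]=\End(W)$ over every field.

Now extend scalars to an algebraic closure $\bar k$ of $k$. The group $\bar k^\times$ acts on $D=\D(\pi_j\bW)$ through the endomorphisms $[t]$. Each $[t]$ comes from an endomorphism of $\bW_{\bS}$, so it is compatible with the scalar $t$ on $K^0$. The Cartan formula gives $\hat a\circ t=t^p\circ\hat a$ for every letter $a$. Passing to fibers inductively, we extend $[t]$ to an endomorphism of the tower which is the scalar $t^{p^s}$ on $K^s$. Thus $\bar k^\times$ acts on $A^2_{s,j}=\bar k\otimes N_{s,j}$ through the character $\chi_s(t)=t^{p^s}$, for $j\ge1$.

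These characters are distinct, so the differentials $d^r$ with $r\ge2$ vanish on the terms with $j\ge1$. They vanish on the terms with $j=0$ because $N_1=0$. Hence $\gr_sD=\bar k\otimes N_{s,j}$ for $j\geq1$. Each $\Fil_sD$ has finite length over $W(\bar k)$. So $D$ is the direct sum of its generalized eigenspaces $D_s$ for the $\chi_s$, and $\Fil_sD=D_0\oplus\cdots\oplus D_s$. In particular $D_s\simeq\gr_sD$.

The operators $F$ and $V$ of the Dieudonn\'e module $D$ commute with $\bar k^\times$ and are semilinear. Therefore $FD_s\subset D_{s+1}$ and $VD_s\subset D_{s-1}$. Since $F$ preserves the filtration, $F=0$. The relation $[t]V=V[t^p]$ in $\End(W)$ gives $f^*D_s\subset D_{s-1}$. So $V$ and $f^*$ are determined by their effect on $\gr D$, which is given by Lemma~\ref{symbols}. The endomorphism $F$ of $W$ lifts to the Frobenius of $\bW$, which induces the Frobenius of $\pi_j\bW$, and this is zero.

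Finally, $D$ is obtained by extension of scalars from the corresponding module over $\Fp$. The automorphism $\sigma\otimes1$ conjugates the action of $[t]$ to that of $[t^p]$, so it preserves each $D_s$. The decomposition therefore descends to $\Fp$, and the theorem follows over $k$.
\end{proof}

\section{The spectral sequence}\label{ss}

In this section all objects are unipotent $\Z$-modules.

\subsection{Witt filtrations}

\begin{definition}
A finite increasing filtration on $E$ is \emph{pure} if each $(\gr^iE)[-i]$ is pure, and \emph{reduced} if these objects are moreover reduced. It is a \emph{Witt filtration} if each $(\gr^iE)[-i]$ is a product of copies of $\bW$. The associated spectral sequence is
\[
E_1^{i,j}=\pi_{i+j}\gr^iE\Longrightarrow\pi_{i+j}E,\qquad d_r\colon E_r^{i,j}\to E_r^{i-r,j+r-1}.
\]
\end{definition}

By (U2), $H^*(\bW^I)$ is the free $k_\sigma[F]$-module on $I$. So a Witt filtration is pure, and it is reduced if $k$ is perfect.

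\begin{lemma}\label{witt}
\begin{enumerate}
\item A connective $E$ with $H^n(E)=0$ for $n>b$ has a Witt filtration with $\gr^iE=0$ unless $-1\le i\le b$.
\item If $E$ has a pure filtration and $E'$ has a Witt filtration, then every map $E\to E'$ lifts to a filtered map.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Fil_bE=E$. Suppose that $i\geq 0$ and that $\Fil_iE$ has cohomology in degrees $0,\dots,i$. By Lemma~\ref{lift}, every class in $H^i(\Fil_iE)$ lifts to $H^i(\Fil_iE;W)$, and then to a map $\Fil_iE\to\bW[i]$. Choose $\Fil_iE\to\bW^I[i]$ inducing a surjection on $H^i$, and let $\Fil_{i-1}E$ be its fiber.

For $i>0$ this fiber has cohomology in degrees $0,\dots,i-1$. For $i=0$ its cohomology lies in degree $-1$ and is a submodule of a free module. Left ideals of $k_\sigma[F]$ are principal, so this submodule is free. Lifting a basis gives an equivalence $\Fil_{-1}E\simeq\bW^J[-1]$ by (U3). This proves (1).

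For (2), suppose that $\Fil_iE\to\Fil_iE'$ has been constructed. The object $\Fil_{i-1}E$ has cohomology in degrees less than $i$. Since $\pi_1\bW=0$, Lemma~\ref{lift} gives $[\Fil_{i-1}E,\bW[i]]=0$. So $\Fil_{i-1}E\to\Fil_iE'$ lifts to $\Fil_{i-1}E'$.
\end{proof}

\subsection{The higher rows}
In this subsection $k$ is perfect and $j\ge1$.

\begin{proposition}\label{local}
Let $E$ be pure and reduced. Then $H^n(E;\cG_j)=0$ for $n\ne1$, and there are natural isomorphisms
\[
H^1(E;\cG_j)\xleftarrow{\ \sim\ }N_j\otimes_{\Fp[u]}H^0(E;W)/F\xrightarrow{\ \sim\ }\D(\pi_jE).
\]
The resulting isomorphism between the outer terms is one of Dieudonn\'e modules.
\end{proposition}

\begin{proof}
Put $\Gamma=H^0(E;W)$. By Lemma~\ref{lift} we have $\Gamma/V^m=H^0(E;W_m)$, and $F$ is injective on this group because $E$ is reduced. So $H^*(E;W_m[F])$ is $\Gamma/(F,V^m)$, placed in degree one. Likewise $H^1(E;W[F])=\Gamma/F$. For a finite $\Fp[u]$-module $N$ with $u$ nilpotent, we get a natural map
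\[
N\otimes_{\Fp[u]}\Gamma/F\longrightarrow H^1(E;N\otimes_{\Fp[u]}W[F]).
\]
For $N=\Fp[u]/u^m$ we have just seen that it is bijective and that the other cohomology groups vanish. Taking sums and colimits gives the vanishing and the first isomorphism. We also note that $V$ is injective on $\Gamma/F$, because $H^0(E;\alpha_p)=0$.

By Lemma~\ref{lift} we have $\Gamma=[E,\bW]$. View $N_j$ inside $\D(\pi_j\bW)$. By Theorem~\ref{piW}, the formula $n\otimes g\mapsto g^*n$ defines a natural map
\[
\rho_E\colon N_j\otimes_{\Fp[u]}\Gamma/F\longrightarrow\D(\pi_jE).
\]
It carries $v\otimes1$ to $V$. It is $k$-linear if $t$ acts on the source by $n\otimes g\mapsto n\otimes[t^{1/p^s}]g$ for $n$ of weight $s$. Since $F[t]=[t^p]F$, this action corresponds to the one we defined on $\cG_j$.

We show that $\rho_E$ is bijective, first for $E=\bW^I$. The map $k^{(I)}\to\Gamma/F$ given by $(t_i)\mapsto\sum[t_i]\circ\mathrm{pr}_i$ is additive, because $p=FV$ kills $\Gamma/F$. It lifts the isomorphism $k^{(I)}\simeq\Gamma/(F,V)$. As $V$ is injective on $\Gamma/F$, d\'evissage shows that it identifies the source of $\rho_E$ with $N_j\otimes_{\Fp}k^{(I)}$. In weight $s$, the map $\rho_E$ then raises each $t_i$ to the power $p^s$. It is bijective because $k$ is perfect.

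In general, Lemma~\ref{witt}(1) gives a fiber sequence $E\to\bW^I\to\bW^J$. By the first paragraph, the sequence
\[
0\to H^1(\bW^J;\cG_j)\to H^1(\bW^I;\cG_j)\to H^1(E;\cG_j)\to0
\]
is exact. So $\D(\pi_j\bW^J)\to\D(\pi_j\bW^I)$ is injective for every $j\ge1$. By the long exact sequence of homotopy groups, its cokernel is $\D(\pi_jE)$. Hence $\rho_E$ is bijective.
\end{proof}

\begin{corollary}\label{global}
For a reduced filtration on $E$, we have $\D(E_2^{i,j})\simeq H^{i+1}(E;\cG_j)$, naturally for filtered maps.
\end{corollary}

\begin{proof}
By Proposition~\ref{local}, $H^*(\gr^iE;\cG_j)$ is concentrated in degree $i+1$, where it equals $\D(E_1^{i,j})$. So the spectral sequence computing $H^*(E;\cG_j)$ from the filtration has a single row, which is the complex $\D(E_1^{\bullet,j})$.
\end{proof}

\subsection{The bottom row}
Let $k$ be any field of characteristic $p$. For an Artinian local $k$-algebra $R$ with residue field $k$, let $U_R$ be the group $A\mapsto1+\mathfrak m_R\otimes_kA$. It is an iterated extension of copies of $\Ga$, and $\Phi^i_X(R)=H^i_{\fl}(X,U_R)$. A unipotent group $G$ has no nontrivial characters over $k$, so its Cartier dual is given by $G^\vee(R)=\Hom(G,U_R)$.

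\begin{lemma}\label{exact}
The functor $G\mapsto G^\vee$ from unipotent groups to fppf sheaves on such algebras is exact.
\end{lemma}

\begin{proof}
We must show that each class in $\Ext^1(G,U_R)$ dies over some finite flat cover $R\to R'$. By (U2) we may assume that $G$ is of finite type. By d\'evissage we may then assume that $G=\Ga$ or that $G$ is finite.

We have $\Ext^1(W,\Ga)\subset H^1(\bW)=0$, and hence $\Ext^1(W,U_R)=0$. So $\Ext^1(\Ga,U_R)$ is the cokernel of $V^\vee$ on $W^\vee(R)$. The latter is the group of Witt vectors with finitely many nonzero coordinates, all in $\mathfrak m_R$, and $V^\vee$ raises each coordinate to the $p$-th power. It therefore suffices to adjoin finitely many $p$-th roots.

Suppose that $G$ is finite, and let $\widetilde G$ be an extension of $G$ by $U_R$. Extensions of $G_R$ by $\Gm$ split fppf locally \cite[VIII, 3.3.1]{SGA}. So the characters of $\widetilde G_R$ that extend the tautological character of $(U_R)_R$ form a torsor $\Spec R'$ under the finite infinitesimal group $G^\vee_R$. The trivial character is a $k$-point of this torsor, so $R'$ is local with residue field $k$. The universal character is a map $\widetilde G\to U_{R'}$ extending $U_R\to U_{R'}$. Hence the class dies over $R'$.
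\end{proof}

\begin{proposition}\label{bottom}
For a pure filtration on $E$, the sheafification of $R\mapsto H^i(E;U_R)$ is $(E_2^{i,0})^\vee$, naturally for filtered maps. If $k$ is perfect, then $\D(E_2^{i,0})=\varinjlim_mH^i(E;W_m)$, and the edge map $\pi_iE\to E_2^{i,0}$ is dual to the evaluation of cohomology classes on $\pi_iE$.
\end{proposition}

\begin{proof}
Let $U$ be an iterated extension of copies of $\Ga$. Then $H^*(\gr^iE;U)$ is concentrated in degree $i$, where it equals $\Hom(E_1^{i,0},U)$. So the complex $\Hom(E_1^{\bullet,0},U)$ computes $H^*(E;U)$, compatibly with evaluation on homotopy groups. Take $U=U_R$ and apply Lemma~\ref{exact}, or take $U=W_m$ and use the exactness of $\D$.
\end{proof}

\subsection{Application to schemes}\label{proofA}

\begin{proof}[Proof of Theorem~\ref{A}]
Consider connective objects with bounded cohomology. By Lemma~\ref{witt}, each has a Witt filtration, and each map between them lifts to a filtered map. The induced map on $E_2^{i,0}$ is independent of the lift, by Proposition~\ref{bottom}. For $j\geq1$, the same holds for $E_2^{i,j}$ by Corollary~\ref{global}, applied over the perfect closure of $k$. So from the second page on, the spectral sequence is independent of the filtration and is functorial. It commutes with field extensions, because Witt filtrations do.

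Apply this to $E=\HU_*(X)$. Proposition~\ref{bottom} gives (1). Theorem~\ref{piW} and Corollary~\ref{global} give the first two assertions of (2). If $X$ is reduced, then $\HU_*(U)$ is pure and reduced for each affine open $U$. By Proposition~\ref{local}, the derived pushforward of $\cG_j$ to the Zariski site is then $N_j\otimes_{\Fp[u]}W\cO_X/F$, placed in degree one. This gives the last assertion.

Now let $X$ be smooth. By \cite[\S3.1]{MMY}, the coniveau filtration satisfies
\[
H^*(\gr^i\HU_*(X))=\bigoplus_{x\in X^{(i)}}H^*_x(X_x,\cO),
\]
so it is pure. Over the perfect closure of $k$, the right side becomes the corresponding sum for the base change of $X$. Frobenius is injective on the local cohomology of a regular local ring, so the filtration becomes reduced. By Lemma~\ref{witt}(2), the identity lifts to a map from the coniveau filtration to a Witt filtration. This map is an isomorphism on $E_2$, by Proposition~\ref{bottom} and Corollary~\ref{global}.
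\end{proof}

\begin{proof}[Proof of Corollary~\ref{rows}]
Combine Theorem~\ref{A} with Proposition~\ref{N}. For $j=2p-2$, the sheaf $N_j\otimes_{\Fp[u]}W\cO_X/F$ is a sum of copies of $\cO_X/\cO_X^p\simeq B_1\Omega^1_X$, one for each weight, and $v$ is the shift. For $j=2p-1$ and $p$ odd, it is $\varinjlim_VW_m\cO_X/F\simeq B_\infty\Omega^1_X$. There $v$ acts by restriction of Witt vectors, which Serre's map carries to the Cartier operator.
\end{proof}

\begin{example}[K3 surfaces]
Let $k$ be perfect. By the proof of Proposition~\ref{local}, the complex $\D(E_1^{\bullet,j})$ is the tensor product of $N_j$ with a complex of $u$-torsion-free modules computing the cone of $F$ on $R\Gamma(X,W\cO_X)$. For a K3 surface of finite height $h$, this cone is $\Lambda=H^2(X,W\cO_X)/F\simeq k_\sigma[V]/V^{h-1}$, placed in degree $2$. So the rows $j\geq1$ lie in the columns $1$ and $2$, and the spectral sequence degenerates. For $j\ge1$ we get exact sequences
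\[
0\to N_j\otimes_{\Fp[u]}\Lambda\to\D(\HU_{j+2}(X))\to\Tor_1^{\Fp[u]}(N_{j+1},\Lambda)\to0 .
\]
\end{example}

\section{Unipotent homology versus Artin--Mazur formal groups}\label{edge}

\subsection{The first differentials}
In this subsection $k$ is algebraically closed. Let $k^\times$ act on $\alpha_p$ by scaling. Each $H^n(B\alpha_p,\cO)$ is one-dimensional, and $t$ acts on it by $t^{pm}$ if $n=2m$ and by $t^{pm+1}$ if $n=2m+1$. The even part of the cohomology is a polynomial ring on a class $y$ of degree $2$ \cite[I.4.27]{Ja}. Filtering $W_m$ by copies of $\Ga$, we obtain the following fact.
\begin{enumerate}
\item[$(*)$] The characters of $k^\times$ on the composition factors of $\varinjlim_mH^{2p-1}(B\alpha_p,W_m)$ have the form $t^{p^s(p^2-p+1)}$. None of them has the form $t^{p^{s'}}$.
\end{enumerate}
Since the rows $0<j<2p-2$ vanish, the first differential that can leave the bottom row is $d_{2p-1}$.

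\begin{proposition}\label{vanish}
For every quasi-compact quasi-separated $X$, the differential $d_{2p-1}\colon E_2^{2p-1,0}\to E_2^{0,2p-2}$ is zero.
\end{proposition}

\begin{proof}
The source and target are unchanged up to the page $2p-1$, for any object with a Witt filtration as in Lemma~\ref{witt}(1). By Proposition~\ref{N}, the dual of the differential is a natural map
\[
N_{2p-2}\otimes_{\Fp}H^1(E;\alpha_p)\longrightarrow\varinjlim_mH^{2p-1}(E;W_m).
\]
Let $n\in N_{2p-2}$ have weight $s$, and let $\xi\in H^1_{\fl}(X,\alpha_p)$. Then $\xi$ is the pullback of the tautological class $\xi_0$ along a map $X\to B\alpha_p$.

The object $\HU_*(B\alpha_p)$ is the realization of $\HU_*(\alpha_p^\bullet)$. Let $E$ be its $m$-skeleton, for $m\gg0$. Then $E$ has bounded cohomology and an action of $k^\times$, and it has the cohomology of $B\alpha_p$ in degrees at most $2p$. By Lemma~\ref{lift}(2), the map $\HU_*(X)\to\HU_*(B\alpha_p)$ factors through $E$. So it suffices to show that $n\otimes\xi_0$ maps to zero for $E$. We have
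\[
t^*(n\otimes\xi_0)=n\otimes[t]\xi_0=t^{p^{s+1}}(n\otimes\xi_0),
\]
and the claim follows from $(*)$.
\end{proof}

\begin{proposition}\label{nondeg}
There is a smooth projective variety $X$ of dimension $2p$ for which $e_{2p}$ is not an epimorphism.
\end{proposition}

\begin{proof}
We first show that the restriction $\psi\colon\alpha_p\to\Ga[2p-2]$ of the Steenrod operation $P^1$ underlies a map of $\Z$-modules. Let $\widetilde\psi\colon\Z\otimes\alpha_p\to\Ga[2p-2]$ be its adjoint. We have $\pi_n(\Z\otimes\alpha_p)=H_n(H\Z;\Fp)\otimes\alpha_p$. So the fiber of the action map $\Z\otimes\alpha_p\to\alpha_p$ is $(2p-2)$-connective, with lowest homotopy group $\alpha_p$. The restriction of $\widetilde\psi$ to this fiber is a homomorphism $\phi\colon\alpha_p\to\Ga$ with $\phi\circ t=t^p\phi$ for all $t$. Homomorphisms $\alpha_p\to\Ga$ are linear, so $\phi=0$. Thus $\widetilde\psi$ factors through the action map, as required.

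The class $Fy$ is zero, since $k^\times$ acts on it through $t^{p^2}$. So $y$ lifts to $H^2(B\alpha_p,\alpha_p)$, and $y^p=P^1y$ is represented by a composite of $\Z$-linear maps
\[
\HU_*(B\alpha_p)\longrightarrow\alpha_p[2]\longrightarrow\Ga[2p].
\]
This composite is zero on $\pi_{2p}$. On the other hand, the kernel of $H^{2p}(B\alpha_p,\cO)\to H^{2p}(B\alpha_p,W_{m+1})$ is a quotient of a Frobenius twist of $H^{2p-1}(B\alpha_p,W_m)$. Since $y^p$ has character $t^{p^2}$, it follows from $(*)$ that $y^p$ is nonzero in $\varinjlim H^{2p}(B\alpha_p,W_m)$.

By the Godeaux--Serre construction, in the form given in \cite[\S6]{ABM}, there is a complete intersection $Z$ of dimension $2p$ in a projective space with a free action of $\alpha_p$, such that $X=Z/\alpha_p$ is smooth and projective. We have $H^0(Z,\cO)=k$ and $H^i(Z,\cO)=0$ for $0<i<2p$. So the cone of $R\Gamma(B\alpha_p,\cO)\to R\Gamma(X,\cO)$ lies in degrees at least $2p$, and the same holds with coefficients in $W_m$. Pullback is therefore injective on $H^{2p}(-,W_m)$. By Proposition~\ref{bottom}, the pullback of $y^p$ is a nonzero element of the kernel of $\D(e_{2p})$.
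\end{proof}

\subsection{Unboundedness}
Let $k$ be perfect. The next result is an analogue of Serre's theorem that a noncontractible simply connected finite complex has infinitely many nonzero homotopy groups. The proof is in the spirit of Margolis's theorem that there are no essential maps from $H\Fp$ to a finite spectrum \cite{Mar}.

\begin{proposition}\label{unbounded}
Let $E$ be a connective unipotent $\Z$-module with $H^n(E)=0$ and $\pi_nE=0$ for $n\gg0$. Then $F$ is bijective on $H^*(E)$.
\end{proposition}

\begin{proof}
For a finite $\Fp$-vector space $I$, put $S(I)=\Sigma^\infty\Spec(k\oplus k\otimes I^\vee)$, using the trivial square-zero extension. This spectrum is pure with cohomology $k\otimes I^\vee$, so $S$ preserves finite sums by (U3). For a unipotent spectrum $E'$, the additive functor $I\mapsto R\Hom_{\bS}(S(I),E')$ defines an $\Fp$-module spectrum $L(E')$. Its underlying spectrum is the fiber of $E'(k[\varepsilon])\to E'(k)$.

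The functor $L$ is exact. By Lemma~\ref{lift}, it lowers connectivity by at most one, and so it commutes with $\Z\otimes-$. For a unipotent group $G$, the spectrum $L(G)$ has homotopy only in degrees $0$ and $-1$, and $\pi_0L(G)=\operatorname{Lie}G$.

The functor $L$ takes unipotent $\Z$-modules to modules over $R=\Z\otimes_{\bS}\Fp$. Since $\bW^J=\Z\otimes\bW_{\bS}^J$, the $\pi_*R$-module $\pi_*L(\bW^J)$ is free. The ring $\pi_*R=H_*(H\Z;\Fp)$ is the tensor product of an exterior algebra and a polynomial algebra on infinitely many generators. So its augmentation ideal contains arbitrarily long regular sequences on every nonzero free module. It follows that $\Ext^*_{\pi_*R}(\Fp,\pi_*L(\bW^J))=0$, and hence $R\Hom_R(\Fp,L(\bW^J))=0$.

A Witt filtration on $E$ now gives $R\Hom_R(\Fp,L(E))=0$. But $L(E)$ is bounded, so it is a finite extension of shifts of sums of copies of $\Fp$. Therefore $R\Hom_R(L(E),L(E))=0$, that is, $L(E)=0$.

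Since each $L(G)$ lies in two adjacent degrees, we get $L(G)=0$ for every homotopy group $G$ of $E$. A group killed by Frobenius is trivial if its Lie algebra is zero. So the Frobenius $G\to G^{(p)}$ has trivial kernel. Its cokernel is killed both by $L$ and by Frobenius, so it is trivial too. Thus the Frobenius $E\to E^{(p)}$ is an equivalence, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The kernel and cokernel of $e_n$ have finite filtrations whose graded pieces are subquotients of groups $E_2^{i,j}$ with $j\ge1$. This gives (1).

If $X$ is reduced, then Theorem~\ref{A} and Proposition~\ref{N} give $E_2^{i,j}=0$ for $i<0$ and for $0<j<2p-2$. They also give $E_2^{0,2p-2}\simeq W[F]^h$. The only differential that can enter $E^{0,2p-2}$, or leave $E^{n,0}$ for $n\leq 2p-1$, is the one in Proposition~\ref{vanish}. It vanishes over $\bar k$, hence over $k$. This proves (2).

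A supersingular elliptic curve has $h=1$, so $e_{2p-2}$ is not an isomorphism for it. Together with Proposition~\ref{nondeg}, this proves (3).

In (4), condition (a) says that $R\Gamma_{\fl}(X,\alpha_p)=0$. All rows $j\ge1$ then vanish by d\'evissage, which gives (b). Condition (b) implies (c) because there are finitely many nonzero columns. Condition (c) implies (a) by Proposition~\ref{unbounded}.
\end{proof}

\end{document}
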